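\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{Lem}{Lemma}
\newtheorem{Cor}{Corollary}
\DeclareMathOperator{\sgn}{sgn}
\numberwithin{equation}{section}

\begin{document}

\title[A short proof of Trudgian's bound for $S(T)$]{A short proof of Trudgian's bound for the argument of the Riemann zeta-function on the critical line}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\pi S(T)$ be the argument of $\zeta(\frac12+iT)$. We give a short proof of Trudgian's inequality
\[
|S(T)|\leq 0.111\log T+0.275\log\log T+2.450\qquad (T\geq e).
\]
It uses no convexity or subconvexity bound, no numerical information about the zeroes, and no machine computation. The same argument shows that $|S(T)|\leq(\frac{1}{4\pi}+o(1))\log T$.
\end{abstract}

\maketitle

\section{Summary of Results}

Table \ref{hist} lists some of the known estimates of the shape
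\begin{equation}\label{shape}
|S(T)|\leq a\log T+b\log\log T+c\qquad (T\geq T_0).
\end{equation}

\begin{table}[h]
\caption{Constants in (\ref{shape})}
\label{hist}
\centering
\begin{tabular}{l c c c c}
\hline\hline
 & $a$ & $b$ & $c$ & $T_0$\\ \hline
Backlund \cite{Backlund} 1918 & 0.137 & 0.443 & 4.35 & 200\\
Rosser \cite{Rosser} 1941 & 0.137 & 0.443 & 1.588 & 1467\\
Trudgian, preprint \cite{Tr12} 2012 & 0.111 & 0.275 & 2.450 & $e$\\
Trudgian, journal version \cite{Tr14} 2014 & 0.112 & 0.278 & 2.510 & $e$\\
Platt and Trudgian \cite{PT} 2015 & 0.110 & 0.290 & 2.290 & $e$\\
Hasanalizade, Shen and Wong \cite{HSW} 2022 & 0.1095 & 0.2042 & 3.0305 & $e$\\
Bellotti and Wong \cite{BW} 2025 & 0.10076 & 0.24460 & 7.20844 & $e$\\
\hline\hline
\end{tabular}
\end{table}

Our aim is a simple proof of the main theorem of \cite{Tr12}, with its original constants and in its whole range.

\begin{theorem}\label{main}
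If $T\geq e$, then
\[
|S(T)|\leq 0.111\log T+0.275\log\log T+2.450.
\]
\end{theorem}

The usual consequence follows for the number $N(T)$ of zeroes of $\zeta(s)$ with ordinates between $0$ and $T$.

\begin{Cor}\label{cor}
If $T\geq e$, then
\[
\left|N(T)-\frac{T}{2\pi}\log\frac{T}{2\pi e}-\frac78\right|\leq 0.111\log T+0.275\log\log T+2.450+\frac{0.2}{T}.
\]
\end{Cor}

We obtain Theorem \ref{main} from two instances of the next inequality.

\begin{theorem}\label{general}
If $0<\eta\leq\frac12$ and $T\geq e$, then
\[
|S(T)|\leq\frac{1+2\eta}{4\pi}\log T+\frac1\pi\left\{2+\frac1\eta+2\log\left(1+\frac1\eta\right)\right\}.
\]
In particular, $\limsup_{T\to\infty}|S(T)|/\log T\leq\frac{1}{4\pi}=0.0795\ldots$.
\end{theorem}

The argument in \cite{Tr12} combines Jensen's formula, Backlund's trick, the Phragm\'en--Lindel\"of principle, an explicit subconvexity bound, and computations of $S(T)$ up to height $6.8\cdot10^6$. The later entries in Table \ref{hist} refine that scheme; see \cite{HSW} for an error concerning the admissible parameters in \cite{Tr14,PT}. None of these ingredients is needed here.

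The closest earlier unconditional treatment is that of Amberger \cite{Amb}, who also avoids Jensen's formula and subconvexity. He bounds the contribution of each zero by a harmonic function whose sum over the zeroes is controlled by the Euler product. His majorant has four parameters, found by a search, and its validity is certified by interval arithmetic. He obtains $|N(T)-\frac{T}{2\pi}\log\frac{T}{2\pi e}|\leq0.097\log T+4.807$. With one more parameter Bellotti and Wong \cite{BWArtin} obtain $0.0946\log T+5.746$, which has the smallest leading coefficient that we know of in the literature.

We follow Amberger in treating the zeroes one at a time, and we borrow two further ideas. The first is to bound $S(T)$ by putting majorants and minorants of an interval into the explicit formula. This was done on the Riemann hypothesis by Goldston and Gonek \cite{GG}, and with the interval $[-T,T]$ by Carneiro, Chandee and Milinovich \cite{CCM}. The second is the use of the kernel $1/\cosh$, whose real part is positive in a strip. It is familiar from the discriminant bounds of Odlyzko and Poitou \cite{Poitou} and from Heath-Brown's convexity bound \cite{HB}, and B\"uthe \cite{Buthe} smoothed an interval with it in order to certify that a list of zeroes is complete.

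What we add is Lemma \ref{key}: the error made in this smoothing is at most a constant multiple of the real part of the kernel itself. That inequality takes the place of the computer-certified one in \cite{Amb}, and it comes down to $\sin\phi\geq2\phi/\pi$. It also deals with the pole and with the gamma factor.

\section{Introduction}

Write $s=\sigma+it$. The zeroes $\rho=\beta+i\gamma$ of the entire function
\[
\xi(s)=\tfrac12s(s-1)\pi^{-s/2}\Gamma(\tfrac s2)\zeta(s)=\xi(1-s)
\]
are counted with multiplicity. They are non-real, lie in $0\leq\beta\leq1$, and satisfy $\sum|\rho|^{-2}<\infty$. Put
\[
\theta(t)=\Im\log\Gamma(\tfrac14+\tfrac{it}{2})-\tfrac t2\log\pi,
\qquad\text{so that}\qquad
\theta'(t)=\tfrac12\Re\psi(\tfrac14+\tfrac{it}2)-\tfrac12\log\pi,
\]
where $\psi=\Gamma'/\Gamma$. When $T>0$ is not an ordinate, $\pi S(T)$ is the variation of $\arg\zeta(s)$ along the segments from $2$ to $2+iT$ to $\frac12+iT$, and the argument principle gives
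\begin{equation}\label{RvM}
N(T)=1+\frac{\theta(T)}{\pi}+S(T);
\end{equation}
see \cite[Ch.\ 15]{Dav}. At an ordinate, $S$ is the mean of its one-sided limits. As the bounds to be proved are continuous in $T$, we assume from now on that $T\geq e$ is not an ordinate.

Fix $0<\eta\leq\frac12$ and let $\delta=\frac12+\eta$. In the strip $|\Im z|<\delta$ define the holomorphic functions
\[
k(z)=\frac{1}{2\delta\cosh(\pi z/2\delta)},\qquad K(z)=\int_0^zk(w)\,dw.
\]
The function $k$ is even and decays exponentially as $|\Re z|\to\infty$. Its Fourier transform is the classical integral
\begin{equation}\label{FT}
\int_{-\infty}^{\infty}k(v)e^{iuv}\,dv=\frac{1}{\cosh\delta u}\qquad(u\in\mathbb R).
\end{equation}
In particular $\int_0^\infty k(v)\,dv=\frac12$.

\section{Estimating $N(T)$}

\subsection{Smoothing the count}

\begin{Lem}\label{key}
If $|\Im z|<\delta$ and $\Re z\neq0$, then
\[
\left|\tfrac12\sgn(\Re z)-\Re K(z)\right|\leq\delta\,\Re k(z).
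\]
\end{Lem}

\begin{proof}
Write $\pi z/2\delta=x+iy$, so that $\cos y>0$, and put
\begin{equation}\label{R}
R=|\cosh(x+iy)|=(\sinh^2x+\cos^2y)^{1/2}\leq\cosh x.
\end{equation}
Then
\[
\delta\,\Re k(z)=\frac{\cosh x\cos y}{2R^2},\qquad \Re K(z)=\frac1\pi\tan^{-1}\frac{\sinh x}{\cos y}.
\]
The second formula follows from the first on integrating horizontally from the imaginary axis, where $\Re K=0$. By symmetry we may suppose that $x>0$. Then $\frac12-\Re K(z)=\phi/\pi$, where $0<\phi<\frac\pi2$ and $\sin\phi=(\cos y)/R$. Hence
\[
\frac\phi\pi\leq\frac{\sin\phi}{2}=\frac{\cos y}{2R}\leq\frac{\cosh x\cos y}{2R^2}=\delta\,\Re k(z).\qedhere
\]
\end{proof}

For real $t$ let
\[
D(t)=\sum_\rho k(t+z_\rho),\qquad z_\rho=i(\rho-\tfrac12)=-\gamma+i(\beta-\tfrac12).
\]
Since $|\Im z_\rho|\leq\frac12<\delta$, the series converges absolutely and locally uniformly. The symmetries $\rho\mapsto1-\bar\rho$ and $\rho\mapsto1-\rho$ show that $D$ is real and even. Now
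\begin{align*}
2N(T)&=\sum_\rho\left\{\tfrac12\sgn(T-\gamma)-\tfrac12\sgn(-T-\gamma)\right\},\\
2\int_0^TD(t)\,dt&=\sum_\rho\left\{\Re K(T+z_\rho)-\Re K(-T+z_\rho)\right\}.
\end{align*}
By Lemma \ref{key} the right sides differ by at most $\delta D(T)+\delta D(-T)$. Therefore
\begin{equation}\label{count}
\left|N(T)-\int_0^TD(t)\,dt\right|\leq\delta D(T).
\end{equation}

\subsection{Applying the explicit formula}

Define
\[
\Theta(t)=\int_{-\infty}^\infty k(v)\theta(t+v)\,dv,\qquad
P(t)=\sum_{n\geq2}\frac{\Lambda(n)}{\log n}\,\frac{\sin(t\log n)}{\sqrt n\cosh(\delta\log n)},
\]
where $\Lambda$ is von Mangoldt's function. Both functions are odd. They may be differentiated under the integral and the sum, because $\theta'(t)\ll\log(|t|+2)$ and
\begin{equation}\label{cosh}
\sqrt n\cosh(\delta\log n)\geq\tfrac12n^{1+\eta}.
\end{equation}
The next lemma is a case of the Guinand--Weil formula (cf.\ \cite[Lemma 1]{GG}). We include the standard proof.

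\begin{Lem}\label{explicit}
For real $t$ we have $\pi D(t)=2\pi\,\Re k(t+\tfrac i2)+\Theta'(t)-P'(t)$.
\end{Lem}

\begin{proof}
Fix $t$. The function $h(w)=k(t+i(w-\frac12))$ is holomorphic for $-\eta<\Re w<1+\eta$ and decays exponentially as $|\Im w|\to\infty$. Take $1<\sigma_1<1+\eta$, and integrate $F=h\,\xi'/\xi$ round rectangles with sides on $\Re w=\sigma_1$ and $\Re w=1-\sigma_1$. Let the horizontal sides tend to infinity through heights at which $\xi'/\xi\ll\log^2|w|$ (see \cite[Ch.\ 17]{Dav}). The residues sum to $D(t)$, and $F(1-\bar w)=-\overline{F(w)}$, so
\[
\pi D(t)=\Re\,\frac1i\int_{\sigma_1-i\infty}^{\sigma_1+i\infty}h(w)\bigg\{\frac1w+\frac1{w-1}+\frac{\psi(w/2)-\log\pi}{2}-\sum_{n\geq2}\frac{\Lambda(n)}{n^w}\bigg\}\,dw.
\]
Integrate term by term, and move each integral to the line $w=\frac12+iu$, on which $h(w)=k(u-t)$ is real. The pole at $w=1$ contributes $2\pi\,\Re k(t+\frac i2)$. On the new line $\frac1w+\frac1{w-1}$ is purely imaginary and contributes nothing. The next term has real part $\theta'(u)$ and contributes $\Theta'(t)$. By (\ref{FT}) the series contributes $-P'(t)$.
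\end{proof}

Integrating the identity in Lemma \ref{explicit} gives
\[
\pi\int_0^TD(t)\,dt=2\pi\,\Re K(T+\tfrac i2)+\Theta(T)-P(T).
\]
By Lemma \ref{key} we have $|2\,\Re K(T+\frac i2)-1|\leq2\delta\,\Re k(T+\frac i2)$. Thus (\ref{RvM}), (\ref{count}) and Lemma \ref{explicit} yield
\begin{equation}\label{three}
\pi|S(T)|\leq E_1+E_2+E_3,
\end{equation}
where
\begin{align*}
E_1&=4\pi\delta\,\Re k(T+\tfrac i2),\\
E_2&=|\Theta(T)-\theta(T)|+\delta\,\Theta'(T),\\
E_3&=|P(T)|+\delta|P'(T)|.
\end{align*}

\section{Estimating the three terms}

\subsection{$E_1$}
The formula for $R$ in (\ref{R}) shows that $R\geq\sinh x$. Since $T\geq e$ and $\delta\leq1$,
\begin{equation}\label{E1}
E_1\leq\frac{2\pi}{\sinh(\pi T/2\delta)}\leq\frac{2\pi}{\sinh(\pi e/2)}<0.18.
\end{equation}

\subsection{$E_2$}
We need two facts about $\theta'$. First, $\theta'(t)$ is an increasing function of $|t|$, because
\[
\Re\psi(\tfrac14+\tfrac{it}2)=\psi(1)+\sum_{n\geq0}\left\{\frac1{n+1}-\frac{n+\frac14}{(n+\frac14)^2+\frac14t^2}\right\}.
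\]
Secondly,
\begin{equation}\label{thetabound}
\theta'(t)\leq\tfrac12\log(t/\pi)\qquad(t\geq e).
\end{equation}
Indeed, Stirling's formula in the form
\[
\psi(z)=\log z-\frac1{2z}+\int_0^\infty\frac{u-\lfloor u\rfloor-\frac12}{(z+u)^2}\,du
\]
shows, for $z=\frac14+\frac{it}2$ and $t\geq e$, that
\[
\Re\psi(z)\leq\log|z|+\frac12\int_0^\infty\frac{du}{u^2+\frac14t^2}\leq\log\frac t2+\frac1{8t^2}+\frac{\pi}{2t}<\log t.
\]

Since $k$ is even, and $K-\frac12$ is the primitive of $k$ that vanishes at $+\infty$,
\begin{align*}
\Theta(T)-\theta(T)&=\int_0^\infty k(v)\{\theta(T+v)+\theta(T-v)-2\theta(T)\}\,dv\\
&=\int_0^\infty\{\tfrac12-K(v)\}\{\theta'(T+v)-\theta'(T-v)\}\,dv.
\end{align*}
In the last integrand the second factor is non-negative, as $T+v\geq|T-v|$. The first factor is at most $\delta k(v)$ in modulus, by Lemma \ref{key}. When we add the resulting bound to
\[
\delta\,\Theta'(T)=\delta\int_0^\infty k(v)\{\theta'(T+v)+\theta'(T-v)\}\,dv,
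\]
the terms in $\theta'(T-v)$ cancel. With (\ref{thetabound}) this leaves
\[
E_2\leq2\delta\int_0^\infty k(v)\theta'(T+v)\,dv\leq\delta\int_0^\infty k(v)\left\{\log\frac T\pi+\frac vT\right\}dv.
\]
From $k(v)\leq\delta^{-1}e^{-\pi v/2\delta}$ we get $\int_0^\infty vk(v)\,dv\leq4\delta/\pi^2<\frac12$. Since $\delta>\frac12$ and $\log\pi-1/e>0.77$, it follows that
\begin{equation}\label{E2}
E_2\leq\frac\delta2\left(\log T-\log\pi+\frac1e\right)\leq\frac\delta2\log T-0.19.
\end{equation}

\subsection{$E_3$}
By (\ref{cosh}),
\[
|P(T)|\leq2\log\zeta(1+\eta),\qquad|P'(T)|\leq-2\,\frac{\zeta'}{\zeta}(1+\eta).
\]
Comparison with an integral gives the well-known estimates $\zeta(1+\eta)\leq1+1/\eta$ and
\[
-\zeta'(1+\eta)=\sum_{m\geq1}\log\left(1+\frac1m\right)\sum_{n>m}\frac1{n^{1+\eta}}\leq\sum_{m\geq1}\frac1m\cdot\frac1{\eta m^\eta}=\frac{\zeta(1+\eta)}{\eta}.
\]
As $2\delta/\eta=2+1/\eta$, we obtain
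\begin{equation}\label{E3}
E_3\leq2+\frac1\eta+2\log\left(1+\frac1\eta\right).
\end{equation}

\section{Conclusion}

Theorem \ref{general} follows on inserting (\ref{E1}), (\ref{E2}) and (\ref{E3}) in (\ref{three}).

To deduce Theorem \ref{main}, write $L=\log T$. The choices $\eta=0.195$ and $\eta=0.4$ give, respectively,
\begin{align}
|S(T)|&\leq0.111L+3.424,\label{large}\\
|S(T)|&\leq0.144L+2.230.\label{small}
\end{align}
Note that $0.275\log36>0.985$. If $L\geq36$, then $0.275\log L+2.450>3.435$, and (\ref{large}) suffices. If $1\leq L\leq36$, subtract the right side of (\ref{small}) from the bound in Theorem \ref{main}. The difference is
\[
0.275\log L+0.220-0.033L.
\]
This concave function equals $0.187$ at $L=1$ and exceeds $0.017$ at $L=36$, so it is positive in between. Theorem \ref{main} is proved.

Finally, for $\Re z\geq0$ the error in Stirling's approximation $(z-\frac12)\log z-z+\frac12\log2\pi$ to $\log\Gamma(z)$ is at most $1/(6|z|)$ in modulus \cite[p.\ 294]{Olver}. Hence, as in \cite{Tr12},
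\[
\left|\theta(T)-\frac T2\log\frac{T}{2\pi e}+\frac\pi8\right|\leq\frac T4\log\left(1+\frac1{4T^2}\right)+\frac14\tan^{-1}\frac1{2T}+\frac1{3T}\leq\frac{25}{48T}.
\]
Since $25/48<0.2\pi$, Corollary \ref{cor} follows from (\ref{RvM}) and Theorem \ref{main}.

\section{Improvements}

The constant term in Theorem \ref{general} was chosen for simplicity, and we do not claim that the theorem improves on \cite{Amb,BWArtin} at every height. To lower that term, one can retain the exact weights $1/\cosh(\delta\log n)$ in $P$ and $P'$, and combine the sine and the cosine belonging to each $n$ before taking absolute values.

One can also let $\eta$ depend on $T$. For $T\geq e^8$ the choice $\eta=(2/\log T)^{1/2}$ in Theorem \ref{general} gives
\[
|S(T)|\leq\frac{\log T}{4\pi}+\frac{\sqrt{2\log T}}{\pi}+\frac2\pi\log\left(1+\sqrt{\tfrac12\log T}\right)+\frac2\pi.
\]
The coefficient $\frac1{4\pi}$ cannot be reduced by lowering the factor $\delta$ in Lemma \ref{key}, since both sides of that inequality tend to $\frac12$ as $z\to0$ through positive values.

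\end{document}
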